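\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\slk}{\operatorname{sl}}

\begin{document}

\title{Band sums and the fiber of a tight knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker and Motegi showed that a band sum of two knots can be a tight fibered knot only when the band gives the connected sum. We give a short three-dimensional proof. The band lies in a fiber, Bennequin's inequality lets us move a splitting sphere off the rest of the fiber, and one relation in a free group then produces a splitting sphere that meets the band once. The proof needs no concordance, Floer homology, gauge theory or quasipositivity, and it does not use Kobayashi's theorem on fibered band sums.
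\end{abstract}

\maketitle

\section{Introduction}

Let $L=K_1\sqcup K_2$ be a split link of two knots in $S^3$. A \emph{splitting sphere} is a $2$--sphere in $S^3-L$ that separates $K_1$ from $K_2$. Let $\beta\cong[0,1]\times[0,1]$ be an embedded band that meets $L$ exactly in its ends $[0,1]\times\{0\}\subset K_1$ and $[0,1]\times\{1\}\subset K_2$. Trading these ends for the other two sides of $\beta$ turns $L$ into a knot $K=K_1\natural_\beta K_2$, the \emph{band sum}. The arc $\{\frac12\}\times[0,1]$ is the \emph{core} of $\beta$, and the arcs $[0,1]\times\{t\}$, $0<t<1$, are its \emph{co-cores}. If some splitting sphere meets $\beta$ in a single co-core, the band sum \emph{expresses $K$ as the connected sum} $K_1\#K_2$. As in \cite{BM}, the band sum is called \emph{trivial} if, in addition, $K_1$ or $K_2$ is unknotted.

A fibered knot is \emph{tight} if its open book supports the positive tight contact structure on $S^3$. Our purpose is to give a simpler proof of the following.

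\begin{theorem}[Baker--Motegi {\cite[Theorem 1.1]{BM}}]\label{thm:main}
Suppose that $K=K_1\natural_\beta K_2$ is a tight fibered knot. Then some splitting sphere meets $\beta$ in a single co-core, so the band sum expresses $K$ as $K_1\#K_2$. In particular, if the band sum is non-trivial, then $K$ is not prime.
\end{theorem}

This is the result from which Baker and Motegi deduce that a non-trivial band sum is never an L-space knot.

The earlier proofs begin by using four-dimensional information to show that $g(K)=g(K_1)+g(K_2)$. In \cite{BM} this equality comes from the superadditivity of genus due to Gabai \cite{Gabai} and Scharlemann \cite{Sch89}, Miyazaki's concordance from $K$ to $K_1\#K_2$ \cite{Miy98}, the strong quasipositivity of tight fibered knots \cite{BI,Hedden}, and the Ozsv\'ath--Szab\'o invariant $\tau$. A theorem of Kobayashi \cite[Theorem 2]{Kob} then supplies the sphere. Wang \cite{Wang} has since reproved Kobayashi's theorem with knot Floer homology. The simplest route we know of is Boninger's \cite[Theorem 3.3]{Bon}. He obtains the sphere whenever the genus of $K$ equals its slice genus and all minimal genus Seifert surfaces of $K$ have handlebody exteriors, replacing Kobayashi's theorem by an analysis of incompressible planar surfaces in handlebodies. To apply his result to a tight fibered knot one still needs the slice--Bennequin inequality \cite{Rudolph} or the invariant $\tau$.

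Our proof stays in $S^3$. We put the band in a fiber at the outset, by a general fact about band surgery (Theorem~\ref{thm:band}) that takes the place of the Gabai--Scharlemann theorem. Once the band is there, the classical Bennequin inequality is enough (Lemma~\ref{lem:taut}). For the last step we read one relation off the splitting sphere, which need not be simplified in any way (Lemma~\ref{lem:free}).

Several of the ideas have earlier sources. Cutting a fiber along a band is the point of view of \cite{Kob} and \cite{BIRS}. Lemma~\ref{lem:taut} is known: it follows from the quasipositivity of the fiber \cite{BI,Hedden}, and Hedden and Raoux \cite[Remark 2.8]{HR} point out that the boundary of a subsurface of a page can be made transverse with sharp Bennequin bound. We include a direct proof. The statement of Lemma~\ref{lem:free} is implicit in Boninger's argument. Our proof of it is different, and rests on a commutator computation that is standard for one-relator groups. Residual nilpotence plays a related role in Gordon's work on ribbon concordance \cite{Gordon}.

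\section{Proof of Theorem~\ref{thm:main}}

Seifert surfaces are compact and oriented and have no closed components, but they may be disconnected. For an oriented link $J$, let $\chi(J)$ be the largest Euler characteristic of a Seifert surface for $J$. A surface that attains it is \emph{taut}. Taut surfaces are incompressible, and a taut surface for a fibered knot is isotopic to a fiber; see e.g.\ \cite[\S4]{EN}. We orient $K$ and $L$ so that they agree away from $\beta$.

We use Dehn's lemma, Magnus's theorem that the lower central series of a free group has trivial intersection \cite[Chapter 5]{MKS}, and the following three results.

\begin{theorem}[Scharlemann--Thompson \cite{ST}, Hirasawa--Shimokawa \cite{HS}; see {\cite[Theorem 7]{BIRS}}]\label{thm:band}
Let $J$ and $J'$ be oriented links in $S^3$ obtained from one another by an orientation-coherent surgery along a band $\beta$. If $\chi(J)<\chi(J')$, then $J$ has a taut Seifert surface containing $\beta$.
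\end{theorem}

\begin{theorem}[Thurston--Winkelnkemper \cite{TW}, Giroux; see {\cite[\S3]{Etnyre}}]\label{thm:TW}
Let $F$ be a page of an open book, with a thin collar of the binding removed. There are $1$--forms $\lambda$ on $F$ such that $d\lambda$ is a positive area form and $\lambda=(1+s)\,d\theta$ in collar coordinates $(s,\theta)$ near $\partial F$. Every such $\lambda$ is the restriction to $F$ of a contact form supported by the open book. Any two contact structures supported by the open book are isotopic.
\end{theorem}

\begin{theorem}[Bennequin \cite{Ben}, Eliashberg \cite{Eli}]\label{thm:Ben}
If $J$ is a positively transverse link in a tight contact structure on $S^3$, then its self-linking number satisfies $\slk(J)\le-\chi(J)$.
\end{theorem}

The first lemma is the usual innermost disk argument.

\begin{lemma}\label{lem:split}
Every taut Seifert surface $R$ for $L$ is disjoint from some splitting sphere.
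\end{lemma}

\begin{proof}
Choose a splitting sphere $S$ that meets $R$ transversely in as few circles as possible, and suppose $S\cap R\ne\emptyset$. A circle that is innermost on $S$ bounds a disk in $R$, because $R$ is incompressible. Passing to an innermost subdisk, we find a disk $\Delta\subset R$ with $\Delta\cap S=\partial\Delta$. Surgery of $S$ along $\Delta$ gives two spheres in $S^3-L$. One of them separates $K_1$ from $K_2$, and it meets $R$ in fewer circles than $S$ does. This is a contradiction.
\end{proof}

In the next two lemmas, $F$ is a Seifert surface for $K$ that contains $\beta$, and $R=\overline{F-\beta}$. Thus $R$ is a Seifert surface for $L$.

\begin{lemma}\label{lem:taut}
If $K$ is a tight fibered knot with fiber $F$, then $R$ is taut.
\end{lemma}

\begin{proof}
Shrink $R$ slightly so that it lies in the interior of $F$, and continue to write $\partial R=K_1\cup K_2$. Take $\lambda$ as in Theorem~\ref{thm:TW}. We are free to add to $\lambda$ any closed $1$--form supported in the interior of $F$. By Stokes' theorem,
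\[
\int_{K_1}\lambda+\int_{K_2}\lambda=\int_R d\lambda>0 .
\]
We may assume that both terms on the left are positive. If $R$ is disconnected, this is Stokes' theorem for its two components. If $R$ is connected, the core of $\beta$ closes up through $R$ to a simple closed curve crossing $K_1$ once. Adding a multiple of a closed form dual to this curve changes the first term by any desired amount and leaves the sum unchanged. With both terms positive, we add an exact form supported near $\partial R$ to make $\lambda$ pointwise positive along $\partial R$.

By Theorem~\ref{thm:TW}, $\lambda$ extends to a contact form $\alpha$ on $S^3$ for which $\xi=\ker\alpha$ is tight. The link $\partial R$ is positively transverse to $\xi$. Let $v$ be a vector field along $\partial R$ that spans $\xi\cap TR$ and points out of $R$. Since $d\alpha$ is positive on both $TR$ and $\xi$, projection along the Reeb field is an orientation-preserving isomorphism $TR\to\xi|_R$, and it fixes $v$. Computing the self-linking number as a relative Euler number, we get
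\[
\slk(\partial R)=-e(\xi|_R,v)=-e(TR,v)=-\chi(R).
\]
Theorem~\ref{thm:Ben} now gives $\chi(R)\ge\chi(L)$.
\end{proof}

\begin{lemma}\label{lem:free}
If $\pi_1(S^3-F)$ is free and some splitting sphere $S$ is disjoint from $R$, then some splitting sphere meets $\beta$ in a single co-core.
\end{lemma}

\begin{proof}
Isotope $S$ in $S^3-R$ so that it meets $\beta$ transversely in co-cores $a_1,\dots,a_n$, numbered in order along the core. Since $S$ separates the two ends of the core, $n$ is odd and the core crosses $S$ in alternating directions. A thin regular neighborhood $N$ of $F$ meets $S$ in parallel disks $D_1,\dots,D_n$ with $D_j\cap F=a_j$. Orient these disks as subsets of $S$.

Let $H=\overline{S^3-N}$, and let $c$ be an element of the free group $G=\pi_1(H)$ representing $\partial D_1$. Then $\partial D_j$ represents a conjugate of $c$ for odd $j$ and of $c^{-1}$ for even $j$. These curves together bound the connected planar surface $S\cap H$. Hence $G$ has a relation
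\[
\prod_{i=1}^n g_i\,c^{\varepsilon_i}g_i^{-1}=1,\qquad g_i\in G,\quad \varepsilon_i=\pm1,\quad \sum_{i=1}^n\varepsilon_i=1 .
\]
So $c$ is trivial in every quotient of $G$ in which it is central. Put $G_1=G$ and $G_{k+1}=[G,G_k]$. If $c\in G_k$, then $c$ is central in $G/G_{k+1}$, and therefore $c\in G_{k+1}$. Thus $c\in\bigcap_kG_k=\{1\}$.

By Dehn's lemma, $\partial D_1$ bounds a properly embedded disk $D'\subset H$. The sphere $D_1\cup D'$ meets $F$ exactly in $a_1$. It is therefore disjoint from $L$ and crosses the core of $\beta$ once, so it is the required splitting sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\chi(K)$ is odd and $\chi(L)$ is even, Theorem~\ref{thm:band} places $\beta$ in a taut Seifert surface for one of $K$ and $L$. By Lemma~\ref{lem:split}, no taut surface for $L$ contains a path from $K_1$ to $K_2$. So $\beta$ lies in a taut surface $F$ for $K$. After an isotopy of the fibration, $F$ is a fiber, and in particular $\pi_1(S^3-F)\cong\pi_1(F)$ is free.

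The surface $R=\overline{F-\beta}$ is taut by Lemma~\ref{lem:taut}, so it misses a splitting sphere by Lemma~\ref{lem:split}. Lemma~\ref{lem:free} then gives a splitting sphere that meets $\beta$ in a single co-core. Hence $K=K_1\#K_2$. If the band sum is non-trivial, then neither summand is unknotted, and $K$ is not prime.
\end{proof}

\section{Examples}

Two examples from \cite[\S4]{BM} show that the hypotheses of Lemmas~\ref{lem:taut} and \ref{lem:free} are needed. In both, the band lies in a taut Seifert surface, as it does for every band sum by the first paragraph of the proof above.

\begin{example}
The prime knot $8_{10}$ is fibered of genus $3$ and is a band sum of a trefoil and an unknot \cite[\S4.2]{BM}. Removing the band from the fiber leaves a surface $R$ with $\chi(R)=-4$, whereas $\chi(L)=0$. Thus Lemma~\ref{lem:taut} fails without tightness.
\end{example}

\begin{example}
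In \cite[\S4.1]{BM} a trefoil and its $(2,1)$--cable are banded to give a prime, strongly quasipositive knot. This knot has a taut Seifert surface $F$ consisting of the band and two surfaces on opposite sides of a splitting sphere. Since the knot is prime, no splitting sphere meets the band in a single co-core. Thus Lemma~\ref{lem:free} fails without the hypothesis on $\pi_1(S^3-F)$. Its proof shows that here this group is not even residually nilpotent.
\end{example}

\section{Further discussion and questions}

\subsection{The role of sutured manifolds}
Theorem~\ref{thm:band} is our only use of sutured manifold theory. It concerns arbitrary coherent band surgeries, and it comes from the same circle of ideas as the Gabai--Scharlemann theorem on which \cite{BM} and \cite{Bon} rely. Some input of this kind is to be expected. The unknot is a tight fibered knot, and for it Theorem~\ref{thm:main} is already Scharlemann's solution of the band sum problem \cite{Sch85}.

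\subsection{More than two summands}
Miyazaki \cite{Miy18} showed that a prime knot which is a band sum of $K_1,\dots,K_n$, and differs from each $K_i$, is not a tight fibered knot. He uses ribbon concordance, the invariant $\tau$, and Kochloukova's proof of Rapaport's conjecture. Our argument does not recover this extension, because Theorem~\ref{thm:band} positions only one band at a time.

\begin{question}
Does Miyazaki's theorem have a three-dimensional proof for $n\ge3$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BI} S. Baader and M. Ishikawa, \emph{Legendrian graphs and quasipositive diagrams}, Ann. Fac. Sci. Toulouse Math. (6) 18 (2009), 285--305.

\bibitem{BM} K. L. Baker and K. Motegi, \emph{Tight fibered knots and band sums}, Math. Z. 286 (2017), 1357--1365; arXiv:1509.00121.

\bibitem{Ben} D. Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque 107--108 (1983), 87--161.

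\bibitem{Bon} J. Boninger, \emph{Positive knots and ribbon concordance}, arXiv:2405.08103.

\bibitem{BIRS} D. Buck, K. Ishihara, M. Rathbun and K. Shimokawa, \emph{Band surgeries and crossing changes between fibered links}, J. London Math. Soc. (2) 94 (2016), 557--582. Numbering as in arXiv:1304.6781.

\bibitem{EN} D. Eisenbud and W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Stud. 110, Princeton Univ. Press, 1985.

\bibitem{Eli} Y. Eliashberg, \emph{Contact $3$-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier 42 (1992), 165--192.

\bibitem{Etnyre} J. B. Etnyre, \emph{Lectures on open book decompositions and contact structures}, Clay Math. Proc. 5, Amer. Math. Soc., 2006, 103--141.

\bibitem{Gabai} D. Gabai, \emph{Genus is superadditive under band connected sum}, Topology 26 (1987), 209--210.

\bibitem{Gordon} C. McA. Gordon, \emph{Ribbon concordance of knots in the $3$-sphere}, Math. Ann. 257 (1981), 157--170.

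\bibitem{Hedden} M. Hedden, \emph{Notions of positivity and the Ozsv\'ath--Szab\'o concordance invariant}, J. Knot Theory Ramifications 19 (2010), 617--629.

\bibitem{HR} M. Hedden and K. Raoux, \emph{$4$-dimensional aspects of tight contact $3$-manifolds}, arXiv:2010.13162.

\bibitem{HS} M. Hirasawa and K. Shimokawa, \emph{Dehn surgeries on strongly invertible knots which yield lens spaces}, Proc. Amer. Math. Soc. 128 (2000), 3445--3451.

\bibitem{Kob} T. Kobayashi, \emph{Fibered links which are band connected sum of two links}, Knots 90 (Osaka, 1990), de Gruyter, 1992, 9--23.

\bibitem{MKS} W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial group theory}, Interscience, 1966.

\bibitem{Miy98} K. Miyazaki, \emph{Band-sums are ribbon concordant to the connected sum}, Proc. Amer. Math. Soc. 126 (1998), 3401--3406.

\bibitem{Miy18} K. Miyazaki, \emph{A note on genera of band-connected sums that are fibered}, arXiv:1804.01890.

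\bibitem{Rudolph} L. Rudolph, \emph{Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc. 29 (1993), 51--59.

\bibitem{Sch85} M. Scharlemann, \emph{Smooth spheres in $\mathbb R^4$ with four critical points are standard}, Invent. Math. 79 (1985), 125--141.

\bibitem{Sch89} M. Scharlemann, \emph{Sutured manifolds and generalized Thurston norms}, J. Differential Geom. 29 (1989), 557--614.

\bibitem{ST} M. Scharlemann and A. Thompson, \emph{Link genus and the Conway moves}, Comment. Math. Helv. 64 (1989), 527--535.

\bibitem{TW} W. P. Thurston and H. E. Winkelnkemper, \emph{On the existence of contact forms}, Proc. Amer. Math. Soc. 52 (1975), 345--347.

\bibitem{Wang} J. Wang, \emph{The cosmetic crossing conjecture for split links}, arXiv:2006.01070.

\end{thebibliography}

\end{document}
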